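\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\QSDF}{\mathcal{QSDF}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}
\title{Sections of Direct Products of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Hall proved in 1959 that every countable periodic FC-group is a section of a direct product of finite groups, and that an uncountable one need not be. We characterize these sections in all cardinalities. A periodic FC-group is such a section if and only if it embeds in a central product of countable periodic FC-groups. Equivalently, it has no uncountable set of pairwise non-commuting elements, and it has a family of normal subgroups of finite index such that every element lies in almost all of them and the centralizer of every element contains a finite intersection of them. The proof passes through a third criterion, which concerns countable elementary submodels. We deduce that the class is residually closed among periodic FC-groups, and that membership in it is absolute for $\sigma$-closed forcing. Whether membership is decided by the subgroups of size at most $\aleph_1$ is independent of ZFC, relative to a supercompact cardinal.
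\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

An \textbf{FC-group} is a group whose conjugacy classes are finite. The basic examples of periodic FC-groups are the direct products of finite groups, together with their \textbf{sections}, i.e., the quotients of their subgroups.\footnote{All direct products in this paper are restricted: each element has finitely many nontrivial coordinates.} The class of these sections is denoted by $\boldsymbol{\QSDF}$. Among countable groups there are no other examples:

\begin{theorem}[Hall~\cite{Hall}; see \cite{TomBook}, Theorem 3.2]\label{thm_Hall}
Every countable periodic FC-group belongs to $\QSDF$.
\end{theorem}

\noindent Hall also showed that countability cannot be dropped. This left the problem of determining which periodic FC-groups belong to $\QSDF$. It was studied by Gorchakov, Tomkinson and Kurdachenko; see \cite{Gorchakov}, \cite{TomExtra}, and Chapters 2 and 3 of \cite{TomBook}. Their work gives sufficient conditions, residual finiteness being the best known. It also gives a necessary condition: every group in $\QSDF$ lies in Tomkinson's class $\mathcal{Z}$ of periodic groups in which, for each infinite cardinal $\kappa$, every subset of size $<\kappa$ has a centralizer of index $<\kappa$ (\cite{TomBook}, Lemma 3.7).

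Tomkinson asked whether $\mathcal{Z}=\QSDF$ (\cite{TomBook}, Question 3F), which would have solved the problem. The answer is negative. Kurdachenko proved that an extraspecial $p$-group in $\QSDF$ embeds in a central product of groups of order $p^3$, and Tomkinson had constructed an extraspecial $\mathcal{Z}$-group with no such embedding.\footnote{We quote these two results from the account in Section 2.4 of \cite{Brendle}.} Brendle~\cite{Brendle} gave a simpler counterexample by using a second necessary condition: in a group from $\QSDF$, every set of pairwise non-commuting elements is countable. Even together, these two necessary conditions are not sufficient (see Section \ref{sec_Conclusion}). We know of no earlier characterization of $\QSDF$ that applies to all periodic FC-groups.

Our main theorem, proved in ZFC, gives two. The first is a version of Kurdachenko's theorem for arbitrary periodic FC-groups, and the second is internal to the group. A group is a \textbf{central product} of a family of subgroups if they generate it and distinct members of the family centralize each other. ``Almost all'' means all but finitely many.

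\begin{theorem}\label{thm_Main}
For a periodic FC-group $G$, the following are equivalent:
\begin{enumerate}
 \item\label{item_Section} $G$ is a section of a direct product of finite groups.
 \item\label{item_Central} $G$ embeds in a central product of countable periodic FC-groups.
 \item\label{item_Internal} Both of the following hold:
 \begin{enumerate}[label=\textup{(\Alph*)},ref=\textup{(\Alph*)}]
  \item\label{item_A} There is a family $(L_i)_{i\in I}$ of normal subgroups of finite index in $G$ such that, for every $g\in G$, we have $g\in L_i$ for almost all $i$, and $C_G(g)$ contains the intersection of finitely many of the $L_i$.
  \item\label{item_B} Every set of pairwise non-commuting elements of $G$ is countable.
 \end{enumerate}
\end{enumerate}
If no commutator in $G$ has order $2$, then \ref{item_B} follows from \ref{item_A}.
\end{theorem}

The link between these conditions is the way an element of $G$ acts on the part of $G$ that lies in a countable elementary submodel. Call a regular cardinal $\theta$ \textbf{large for $\boldsymbol{G}$} if $G\in H_\theta$ and $\theta>2^{|G|+\aleph_0}$.

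\begin{definition}\label{def_Capture}
Suppose $G\in M\prec(H_\theta,\in)$ and $g\in G$. Then $M$ \textbf{captures} $g$ if there is an automorphism $\varphi$ of $G$ such that $\varphi\in M$,
\[
x^\varphi=g^{-1}xg\ \text{ for all } x\in G\cap M,\qquad\text{and}\qquad g^\varphi=g.
\]
\end{definition}

\noindent The element $g$ need not belong to $M$, so the last equation is a real requirement.

\begin{theorem}\label{thm_Models}
Let $G$ be a periodic FC-group and let $\theta$ be large for $G$. The following are equivalent:
\begin{enumerate}
 \item\label{item_InQSDF} $G\in\QSDF$.
 \item\label{item_AllM} Every countable $M\prec(H_\theta,\in)$ with $G\in M$ captures all elements of $G$.
 \item\label{item_ClubM} Club-many countable $M\prec(H_\theta,\in)$ capture all elements of $G$.
 \item\label{item_Forcing} $G\in\QSDF$ holds in some $\sigma$-closed forcing extension.
\end{enumerate}
\end{theorem}

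This criterion can be checked without constructing a direct product. For example, it gives the following extension of the theorem on residually finite groups mentioned above.

\begin{theorem}\label{thm_Residual}
A periodic FC-group that is residually in $\QSDF$ is itself in $\QSDF$. Hence every periodic FC-group has a smallest normal subgroup whose quotient is in $\QSDF$.
\end{theorem}

Finally, we consider whether membership in $\QSDF$ can be tested on small subgroups. By Hall's results the countable subgroups do not suffice. The next case depends on the set theory.

\begin{theorem}\label{thm_Reflection}
\leavevmode
\begin{enumerate}
 \item\label{item_Reflects} If $\kappa$ is supercompact, then the Levy collapse $\Col(\omega_1,<\kappa)$ forces that a group belongs to $\QSDF$ whenever all of its subgroups of size at most $\aleph_1$ do.
 \item\label{item_NoReflect} Suppose $\kappa$ is regular and uncountable, and has a non-reflecting stationary subset consisting of ordinals of cofinality $\omega$. Then for each odd prime $p$ there is an extraspecial $p$-group of size $\kappa$ that is not in $\QSDF$, although all of its subgroups of size $<\kappa$ are.
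\end{enumerate}
\end{theorem}

\noindent By Jensen~\cite{Jensen}, the hypothesis of \eqref{item_NoReflect} holds in $L$ for every regular uncountable $\kappa$ that is not weakly compact.

Several of our methods have precedents outside the theory of FC-groups. The word ``captures'', and the first half of Definition \ref{def_Capture}, parallel the analysis of $\sigma$-scattered linear orders by Ishiu-Moore~\cite{IshiuMoore}. The reduction to countable pieces is in the tradition of Kaplansky~\cite{Kaplansky}. Transferring a condition on club-many countable sets to and from $\sigma$-closed extensions is the technique used for filtered modules in Section 3 of Cox~\cite{Cox}. The main work here is to show that the equation $g^\varphi=g$ forces the projections associated with different submodels to commute, and then to recover $G$ from the resulting decomposition of its commutator map.

Section \ref{sec_Prelims} fixes notation and records the facts that we quote. Section \ref{sec_Supports} shows that sections of direct products, and groups satisfying \ref{item_A} and \ref{item_B}, have the capturing property. Section \ref{sec_Splittings} derives the structure of a group with that property. The theorems above are proved in Section \ref{sec_MainThms}, and Section \ref{sec_Conclusion} contains two examples and two questions.

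\section{Preliminaries}\label{sec_Prelims}

We refer to Tomkinson~\cite{TomBook} for FC-groups and to Jech~\cite{Jech} for set theory.

\subsection{Commutators}

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Automorphisms act on the right, so $\varphi\psi$ means $\varphi$ followed by $\psi$. We put $[x,\varphi]=x^{-1}x^\varphi$, and $C_G(\varphi)$ is the subgroup of fixed points of $\varphi$. The inner automorphism $x\mapsto x^g$ is denoted by $\iota_g$. We have
\begin{equation}\label{eq_Identities}
[xy,\varphi]=[x,\varphi]^y[y,\varphi],\qquad [x,\varphi\psi]=[x,\psi][x,\varphi]^\psi,
\end{equation}
and $[x,\varphi]=[y,\varphi]$ if and only if $C_G(\varphi)x=C_G(\varphi)y$.

Every finite subset of a periodic FC-group lies in a finite normal subgroup (Dicman's Lemma), and the central quotient of any FC-group is periodic; see Chapter 1 of \cite{TomBook}. The class $\QSDF$ is closed under subgroups, quotients, and direct products.

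We need the theorem that the nonabelian exterior square of a free group is its derived subgroup. In our notation it reads as follows.

\begin{fact}[Miller~\cite{Miller}; see also \cite{BrownLoday}, \cite{Ellis}]\label{fact_Miller}
Let $F$ be a free group, $H$ a group, and $c:F\times F\to H$ a function such that, for all $u,v,w\in F$,
\[
c(uw,v)=c(u^w,v^w)\,c(w,v),\qquad c(u,vw)=c(u,w)\,c(u^w,v^w),
\]
and $c(u,u)=1$. Then there is a homomorphism $\lambda:F'\to H$ with $\lambda([u,v])=c(u,v)$ for all $u,v\in F$.
\end{fact}

\subsection{Countably inner automorphisms}

From now on $G$ is a periodic FC-group. An automorphism of $G$ is \textbf{countably inner} if on each countable subset of $G$ it agrees with some inner automorphism. The countably inner automorphisms form a subgroup of $\Aut(G)$, which we denote by $\boldsymbol{\Phi}$.

\begin{lemma}\label{lem_Phi}
Let $\varphi\in\Phi$. Then $\varphi$ maps each normal subgroup of $G$ onto itself, the set $\{[x,\varphi] : x\in G\}$ is finite, and $C_G(\varphi)$ has finite index.
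\end{lemma}
\begin{proof}
Both $\varphi$ and $\varphi^{-1}$ send each element to a conjugate, which gives the first claim. If $[x,\varphi]$ took infinitely many values, it would do so on a countable set, and so would $[x,g]$ for some $g\in G$. This is impossible because $C_G(g)$ has finite index. The last claim follows from the second.
\end{proof}

\subsection{Elementary submodels}

Let $\theta$ be large for $G$. Then $\Phi$, and every function from $\Phi$ to $\Phi$, belongs to $H_\theta$. If $N\prec(H_\theta,\in)$, then every finite subset of $N$ is an element of $N$, and every countable element of $N$ is a subset of $N$.

\begin{lemma}\label{lem_Elementary}
Suppose $G\in N\prec(H_\theta,\in)$.
\begin{enumerate}
 \item\label{item_Normal} $G\cap N$ is a normal subgroup of $G$, and $G=L(G\cap N)$ for every subgroup $L\in N$ of finite index.
 \item\label{item_Unique} Two functions on $G$ that belong to $N$ and agree on $G\cap N$ are equal.
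 \item\label{item_IsAut} If a function $\varphi:G\to G$ belongs to $N$ and agrees on $G\cap N$ with $\iota_g$ for some $g\in G$, then $\varphi\in\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conjugacy class of an element of $G\cap N$ is a finite element of $N$, and so is some transversal for $L$. This gives \eqref{item_Normal}. Part \eqref{item_Unique} is immediate from elementarity.

In \eqref{item_IsAut}, $\varphi$ restricts to an automorphism of $G\cap N$ by \eqref{item_Normal}, so $\varphi\in\Aut(G)$ by elementarity. If $\varphi$ were not countably inner, some countable set $E\in N$ would witness this. But then $E\subseteq G\cap N$, where $\varphi$ agrees with $\iota_g$.
\end{proof}

We use two standard facts about the set $[X]^\omega$ of countable subsets of an uncountable set $X$ (see \cite{Jech}). For every club in $[X]^\omega$ there is a function $[X]^{<\omega}\to X$ such that the club contains all members of $[X]^\omega$ closed under that function (Kueker). And a stationary subset of $[X]^\omega$ is still stationary after $\sigma$-closed forcing.

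\section{Supports and captured elements}\label{sec_Supports}

The following notion records what survives of the coordinates of a direct product when one passes to a section.

\begin{definition}\label{def_Support}
A \textbf{support system} on $G$ assigns to each $g\in G$ two finite sets $s(g)\subseteq T(g)$ such that, for all $x,y,g\in G$,
\[
s(x)\cap T(g)=s(y)\cap T(g)\ \implies\ [x,g]=[y,g].
\]
\end{definition}

\begin{lemma}\label{lem_HasSupports}
\leavevmode
\begin{enumerate}
 \item\label{item_SectionSupports} If $G\in\QSDF$, then $G$ has a support system and satisfies \ref{item_B}.
 \item\label{item_ASupports} If $G$ satisfies \ref{item_A}, then $G$ has a support system.
 \item\label{item_Odd} If $G$ has a support system and no commutator in $G$ has order $2$, then $G$ satisfies \ref{item_B}.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{item_SectionSupports}, let $G=H/K$, where $H$ is a subgroup of the direct product of the finite groups $F_j$. Choose a preimage $\hat g\in H$ of each $g\in G$. Then
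\[
s(g)=\{(j,\hat g_j) : \hat g_j\ne1\},\qquad T(g)=\{(j,a) : \hat g_j\neq 1,\ a\in F_j\}
\]
is a support system. Condition \ref{item_B} is the known $\Delta$-system argument (see \cite{Brendle}, Section 2.4). Among uncountably many of the $\hat g$ there are two that agree at every coordinate where both are nontrivial, and these two commute.

For \eqref{item_ASupports}, choose for each $g$ a finite $J_g\subseteq I$ that contains every $i$ with $g\notin L_i$ and satisfies $\bigcap_{i\in J_g}L_i\subseteq C_G(g)$. Put
\[
s(g)=\{(i,L_ig) : g\notin L_i\},\qquad T(g)=\{(i,L_ix) : i\in J_g,\ x\in G\}.
\]
The set $s(x)\cap T(g)$ determines the coset $C_G(g)x$, and hence determines $[x,g]$.

For \eqref{item_Odd}, suppose \ref{item_B} fails. The $\Delta$-system lemma gives pairwise non-commuting $h_1,h_2,h_3$ and sets $r\subseteq R$ such that $T(h_k)\cap T(h_l)=R$ for $k\ne l$, and $s(h_k)\cap R=r$ for all $k$. Then $s(h_k)\cap T(h_l)=r$ for $k\ne l$, so $[h_k,h_l]$ is an element $c_l\ne1$ that does not depend on $k$. Now $c_k=c_l^{-1}$ whenever $k\ne l$. Thus $c_1=c_2^{-1}=c_3=c_1^{-1}$, and $c_1$ is a commutator of order $2$.
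\end{proof}

\begin{lemma}\label{lem_Captures}
Suppose $G$ has a support system and satisfies \ref{item_B}, and $\theta$ is large for $G$. Then every countable $M\prec(H_\theta,\in)$ with $G\in M$ captures every element of $G$.
\end{lemma}
\begin{proof}
After renaming the members of the sets $T(g)$, the support system belongs to $H_\theta$. So by elementarity there is a support system $(s,T)$ in $M$. Fix $g\in G$, and let
\[
R=T(g)\cap M,\qquad \mathcal{S}=\{s(x)\cap R : x\in G\}.
\]
These are finite elements of $M$, and each member of $\mathcal S$ has the form $s(x)\cap R$ with $x\in G\cap M$. For $x\in G\cap M$ we have $s(x)\subseteq M$, and so $s(x)\cap T(g)=s(x)\cap R$. Hence there is a function $d:\mathcal S\to G$ such that, for all $x\in G$,
\begin{equation}\label{eq_d}
s(x)\cap T(g)\subseteq R\ \implies\ [x,g]=d(s(x)\cap R).
\end{equation}
The values of $d$ lie in the normal subgroup $G\cap M$, so $d\in M$. Define
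\[
x^\varphi=x\cdot d(s(x)\cap R)\qquad(x\in G).
\]
Then $\varphi\in M$, and $\varphi$ agrees with $\iota_g$ on $G\cap M$. By Lemma \ref{lem_Elementary}, $\varphi$ is an automorphism.

It remains to show that $g^\varphi=g$; that is, $d(r)=1$ where $r=s(g)\cap R$. Let $Y$ be the set of all $h\in G$ such that:
\begin{itemize}
 \item $R\subseteq T(h)$ and $s(h)\cap R=r$; and
 \item $[x,h]=d(s(x)\cap R)$ for every $x\in G$ with $s(x)\cap T(h)\subseteq R$.
\end{itemize}
Then $Y\in M$, and $g\in Y$ by \eqref{eq_d}. Choose $Y_0\in M$ maximal among the subsets of $Y$ on which the sets $T(h)\setminus R$ are pairwise disjoint. For distinct $h,h'\in Y_0$ we have $s(h')\cap T(h)\subseteq R$, and therefore $[h',h]=d(r)$.

Suppose $d(r)\ne1$. Then $Y_0$ is countable by \ref{item_B}, so $Y_0\subseteq M$, and $T(h)\subseteq M$ for all $h\in Y_0$. Since $T(g)\setminus R$ is disjoint from $M$, maximality gives $g\in Y_0$. But then $T(g)=R$, and \eqref{eq_d} yields $d(r)=[g,g]=1$, a contradiction.
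\end{proof}

\section{Splittings}\label{sec_Splittings}

Call $\varphi,\psi\in\Aut(G)$ \textbf{orthogonal}, written $\varphi\perp\psi$, if $\varphi\psi=\psi\varphi$ and, for every $x\in G$, $\psi$ fixes $[x,\varphi]$ and $\varphi$ fixes $[x,\psi]$.

\begin{definition}\label{def_Splitting}
A \textbf{splitting} of $G$ is a family of homomorphisms $\pi_i:G\to\Phi$ ($i\in I$), each with countable image, such that for all $g,h\in G$:
\begin{enumerate}[label=\textup{(S\arabic*)}]
 \item\label{item_S1} $\pi_i(g)\perp\pi_j(h)$ whenever $i\ne j$;
 \item\label{item_S2} $\pi_i(g)=1$ for almost all $i$, and $\iota_g=\prod_i\pi_i(g)$;
 \item\label{item_S3} $\pi_i(g)$ fixes $g$, for every $i$.
\end{enumerate}
\end{definition}

In Sections \ref{subsec_Projections} and \ref{subsec_Admissible} we prove the next theorem. In Section \ref{subsec_Consequences} we show that a splitting yields condition \ref{item_A} and an embedding in a central product.

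\begin{theorem}\label{thm_Splitting}
Let $\theta$ be large for $G$. If club-many countable $M\prec(H_\theta,\in)$ capture all elements of $G$, then $G$ has a splitting.
\end{theorem}

\subsection{The projection associated with a model}\label{subsec_Projections}

Assume the hypothesis of Theorem \ref{thm_Splitting}. Expand $(H_\theta,\in)$ by a constant for $G$, a wellordering of $H_\theta$, and a Kueker function for the given club. In this subsection and the next, a \textbf{model} is an elementary substructure of this expansion of size $<\theta$. Thus:
\begin{itemize}
 \item every model is an element of $H_\theta$;
 \item the intersection of two models is a model, since Skolem functions are definable;
 \item every countable subset of a model $N$ lies in a countable model $M\subseteq N$; and
 \item every countable model captures all elements of $G$.
\end{itemize}
Maps from $\Phi$ to $\Phi$ will be written on the left.

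\begin{lemma}\label{lem_Projection}
Let $N$ be a model, of any size. For every $\varphi\in\Phi$ there is a unique $P_N\varphi\in\Phi\cap N$ that agrees with $\varphi$ on $G\cap N$. Moreover,
\begin{equation}\label{eq_Fixes}
P_N\iota_g\ \text{ fixes } g,\ \text{ for every } g\in G. \tag{$*$}
\end{equation}
\end{lemma}
\begin{proof}
Closing off in $\omega$ steps, find a countable model $M\subseteq N$ such that every automorphism in $M$ that differs from $\varphi$ somewhere on $G\cap N$ already differs from it on $G\cap M$. Choose $g\in G$ such that $\varphi$ agrees with $\iota_g$ on $G\cap M$; if $\varphi$ was given as $\iota_g$, use that $g$. Let $\psi\in M$ witness that $M$ captures $g$. Then $\psi$ agrees with $\varphi$ on $G\cap M$, hence on $G\cap N$, and $\psi$ fixes $g$. Lemma \ref{lem_Elementary} shows that $\psi\in\Phi$, and gives uniqueness.
\end{proof}

Since $G\cap N$ is invariant under $\Phi$, uniqueness implies that $P_N$ is an idempotent endomorphism of $\Phi$. Its image is $\Phi\cap N$, and its kernel consists of the members of $\Phi$ that fix $G\cap N$ pointwise.

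\begin{lemma}\label{lem_Orthogonal}
If $\varphi\in\Phi\cap N$ and $\psi\in\ker P_N$, then $\varphi\perp\psi$.
\end{lemma}
\begin{proof}
The set $\{[x,\varphi] : x\in G\}$ is a finite element of $N$, so $\psi$ fixes each of its members. Let $L$ be the normal core of $C_G(\varphi)$. Then $L\in N$ has finite index, so $G=L(G\cap N)$. Since $\psi$ preserves $L$ and fixes $G\cap N$ pointwise, $x^\psi\in Lx$ for every $x\in G$. It follows that $[x,\psi]\in L$, so $\varphi$ fixes $[x,\psi]$. It also follows that $[x^\psi,\varphi]=[x,\varphi]$, and therefore
\[
x^{\psi\varphi}=x^\psi[x,\varphi]=\big(x[x,\varphi]\big)^\psi=x^{\varphi\psi}.\qedhere
\]
\end{proof}

In particular $\Phi=(\Phi\cap N)\times\ker P_N$. We write $P_N^\perp$ for the projection onto the second factor, so that $P_N^\perp\varphi=\varphi\,(P_N\varphi)^{-1}$. An endomorphism of $\Phi$ that commutes with $P_N$ also commutes with $P_N^\perp$.

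The next lemma is obtained by applying \eqref{eq_Fixes} to a product $xy$ as well as to its factors.

\begin{lemma}\label{lem_Commute}
Let $N$ and $N'$ be models.
\begin{enumerate}
 \item\label{item_Centralizer} If $x\in G$ centralizes $G\cap N$, then every $\psi\in\Phi\cap N$ fixes $x$.
 \item\label{item_Commute} If $N\in N'$, then $P_NP_{N'}=P_{N'}P_N=P_{N\cap N'}$.
\end{enumerate}
\end{lemma}
\noindent In \eqref{item_Commute} we do not assume that $N\subseteq N'$.
\begin{proof}
For \eqref{item_Centralizer}, take a countable model $M\subseteq N$ with $\psi\in M$. As $\psi$ is countably inner, $\psi=P_M\iota_y$ for some $y\in G$. Since $P_M\iota_x=1$, also $\psi=P_M\iota_{xy}$. By \eqref{eq_Fixes}, $\psi$ fixes both $y$ and $xy$, and so it fixes $x$.

For \eqref{item_Commute}, note that $P_N$ is definable from $G$ and $N$, so $P_N\in N'$. Thus $P_N$ maps $\Phi\cap N'$ into $\Phi\cap N\cap N'$. For any $\varphi\in\Phi$, the automorphism $P_NP_{N'}\varphi$ therefore lies in $N\cap N'$, and it agrees with $\varphi$ on $G\cap N\cap N'$. This proves that $P_NP_{N'}=P_{N\cap N'}$.

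We have seen that $P_N$ maps the image of $P_{N'}$ into itself. To prove that the two projections commute, it suffices to show the same for the kernel of $P_{N'}$. So let $\psi\in\ker P_{N'}$ and $\chi=P_N\psi$. Then $\chi$ fixes $G\cap N\cap N'$ pointwise, and we must show that it fixes an arbitrary $x\in G\cap N'$.

Let $\varphi=P_N\iota_x$, which belongs to $N\cap N'$. Take a countable model $M\subseteq N$ with $\varphi,\chi\in M$, and take $y\in G$ such that $\chi$ agrees with $\iota_y$ on $G\cap M$. Then
\[
P_M\iota_x=\varphi,\qquad P_M\iota_y=\chi,\qquad P_M\iota_{xy}=\varphi\chi.
\]
By \eqref{eq_Fixes}, these automorphisms fix $x$, $y$ and $xy$ respectively. Furthermore, $y$ centralizes $G\cap M\cap N'$, and $\varphi\in M\cap N'$. So $\varphi$ fixes $y$, by part \eqref{item_Centralizer} for the model $M\cap N'$. Hence
\[
xy=(xy)^{\varphi\chi}=(xy)^\chi=x^\chi y,
\]
and $x^\chi=x$.
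\end{proof}

\subsection{Admissible projections}\label{subsec_Admissible}

We will cut $\Phi$ into countable pieces by repeated use of the maps $P_N$ and $P_N^\perp$. The following definition is designed so that \eqref{eq_Fixes} survives the process. For $p\in H_\theta$, a \textbf{chain over $\boldsymbol{p}$} is a finite, possibly empty, sequence of models, each of which has $p$ and all earlier terms of the sequence as elements.

\begin{definition}
An idempotent endomorphism $P$ of $\Phi$ is \textbf{admissible}, with parameter $p\in H_\theta$, if for every chain $N_1,\dots,N_k$ over $p$:
\begin{enumerate}
 \item $P$ commutes with each $P_{N_j}$; and
 \item $PP_{N_1}\cdots P_{N_k}\iota_g$ fixes $g$, for every $g\in G$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_Admissible}
The identity map of $\Phi$ is admissible. If $P$ is admissible with parameter $p$, and $N$ is a model with $p\in N$, then $PP_N$ and $PP_N^\perp$ are admissible with parameter $(p,N)$.
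\end{lemma}
\begin{proof}
In a chain we have $N_1\cap\dots\cap N_j\in N_{j+1}$. So if $k\ge1$, Lemma \ref{lem_Commute} gives $P_{N_1}\cdots P_{N_k}=P_{N_1\cap\dots\cap N_k}$. The first assertion now follows from \eqref{eq_Fixes} and, for the empty chain, from the fact that $\iota_g$ fixes $g$.

For the second, let $N_1,\dots,N_k$ be a chain over $(p,N)$. Then both $N_1,\dots,N_k$ and $N,N_1,\dots,N_k$ are chains over $p$. By admissibility and Lemma \ref{lem_Commute}, the maps $P,P_N,P_N^\perp,P_{N_1},\dots,P_{N_k}$ commute pairwise. In particular $PP_N$ and $PP_N^\perp$ are idempotent and commute with each $P_{N_j}$. Put $Q=PP_{N_1}\cdots P_{N_k}$. For every $g\in G$,
\[
Q\iota_g=(QP_N\iota_g)(QP_N^\perp\iota_g).
\]
Both $Q\iota_g$ and $QP_N\iota_g$ fix $g$, since $P$ is admissible. Hence so does $QP_N^\perp\iota_g$.
\end{proof}

\begin{lemma}\label{lem_Decompose}
For every admissible $P$ there is a family $(P_i)_{i\in I}$ of admissible maps, each with countable image, such that:
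\begin{enumerate}
 \item\label{item_Below} $P_iP=PP_i=P_i$ for every $i$;
 \item if $i\ne j$, every member of $\im P_i$ is orthogonal to every member of $\im P_j$;
 \item for each $\varphi\in\Phi$, $P_i\varphi=1$ for almost all $i$, and $P\varphi=\prod_iP_i\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\kappa=|\im P|$. If $\kappa\le\aleph_0$, take the family consisting of $P$ alone. Otherwise let $p$ be a parameter for $P$. Choose a continuous $\subseteq$-increasing sequence $\langle N_\alpha : \alpha<\kappa\rangle$ of models such that
\[
p\in N_0,\qquad N_\alpha\in N_{\alpha+1},\qquad |N_\alpha|\le|\alpha|+\aleph_0,\qquad \im P\subseteq\bigcup_{\alpha<\kappa}N_\alpha.
\]
This is possible whether $\kappa$ is regular or singular. Put
\[
Q_{-1}=PP_{N_0},\qquad Q_\alpha=PP_{N_\alpha}^\perp P_{N_{\alpha+1}}\quad(0\le\alpha<\kappa).
\]
These maps are admissible by Lemma \ref{lem_Admissible}. The factors of each commute, so $Q_\alpha P=PQ_\alpha=Q_\alpha$ and $\im Q_\alpha\subseteq N_{\alpha+1}$ for all $\alpha\geq -1$. In particular $|\im Q_\alpha|<\kappa$. If $-1\le\alpha<\beta$, then $\im Q_\alpha\subseteq\Phi\cap N_\beta$ and $\im Q_\beta\subseteq\ker P_{N_\beta}$. So these two images are orthogonal, by Lemma \ref{lem_Orthogonal}.

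Fix $\varphi\in\Phi$. Let $\varphi_\alpha=P_{N_\alpha}P\varphi$ for $0\le\alpha<\kappa$, and let $\varphi_\kappa=P\varphi$. Then
\[
Q_{-1}\varphi=\varphi_0,\qquad Q_\alpha\varphi=\varphi_{\alpha+1}\varphi_\alpha^{-1}.
\]
If $\delta\le\kappa$ is a limit ordinal, then $\varphi_\delta\in N_\beta$ for some $\beta<\delta$. The uniqueness in Lemma \ref{lem_Projection} then gives $\varphi_\alpha=\varphi_\delta$ for all $\alpha\in[\beta,\delta]$. Consequently there are only finitely many $\alpha$ with $\varphi_{\alpha+1}\ne\varphi_\alpha$, since otherwise we could take $\delta$ to be the supremum of the first $\omega$ of them. As the sequence does not change at limits, the product telescopes:
\[
P\varphi=\prod_{-1\le\alpha<\kappa}Q_\alpha\varphi.
\]

Now apply the induction hypothesis to each $Q_\alpha$, and take the disjoint union of the resulting families. By \eqref{item_Below}, each member of the family for $Q_\alpha$ has image contained in $\im Q_\alpha$, and sends $\varphi$ to $1$ whenever $Q_\alpha$ does. The three properties follow.
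\end{proof}

To finish the proof of Theorem \ref{thm_Splitting}, apply Lemma \ref{lem_Decompose} to the identity map and set $\pi_i(g)=P_i\iota_g$. The lemma gives \ref{item_S1} and \ref{item_S2}. Admissibility of $P_i$, for the empty chain, gives \ref{item_S3}.

\subsection{Groups with a splitting}\label{subsec_Consequences}

This subsection uses no set theory. Fix a splitting $(\pi_i)_{i\in I}$ of $G$. Put
\[
c_i(x,y)=[x,\pi_i(y)],
\]
and let $G_i$ be the subgroup generated by the values of $c_i$.

\begin{lemma}\label{lem_Pairings}
For all $i\in I$ and $x,y,z\in G$:
\begin{enumerate}
 \item\label{item_Equivariant} $c_i(x,y)^z=c_i(x^z,y^z)$;
 \item\label{item_Crossed} $c_i(xz,y)=c_i(x,y)^z\,c_i(z,y)$, \ $c_i(x,yz)=c_i(x,z)\,c_i(x,y)^z$, \ and \ $c_i(x,x)=1$;
 \item\label{item_Factors} $c_i(x,y)$ depends only on $\pi_i(x)$ and $\pi_i(y)$, and is trivial if either of them is;
 \item\label{item_Product} $G_i$ centralizes $G_j$ for $j\ne i$, and $[x,y]=\prod_jc_j(x,y)$.
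\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{item_S1} and \ref{item_S2} we can write $\iota_z=\psi\,\pi_i(z)$, where $\psi$ commutes with $\pi_i(G)$ and fixes every value of $c_i$. Therefore $\iota_z^{-1}\pi_i(y)\iota_z=\pi_i(y^z)$, which gives \eqref{item_Equivariant}. Also $c_i(x,y)^{\pi_i(z)}=c_i(x,y)^z$, so \eqref{item_Crossed} follows from \eqref{eq_Identities} and \ref{item_S3}.

For \eqref{item_Factors}, the assertions about $y$ are clear. Suppose $\pi_i(z)=1$. Then $\pi_i(y)=\pi_i(zy)$ fixes both $y$ and $zy$ by \ref{item_S3}, so $c_i(z,y)=1$. By \eqref{item_Crossed}, it follows that $c_i(zx,y)=c_i(x,y)$.

For \eqref{item_Product}, note that $G_j$ is normal by \eqref{item_Equivariant}, and that $\varphi=\pi_i(y)$ fixes $G_j$ pointwise by \ref{item_S1}. For $k\in G_j$ we get $k^x=(k^x)^\varphi=k^{x^\varphi}$. So $x$ and $x^\varphi$ induce the same automorphism of $G_j$, which means that $c_i(x,y)$ centralizes $G_j$. The product formula follows from \ref{item_S1}, \ref{item_S2}, and the second identity in \eqref{eq_Identities}.
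\end{proof}

\begin{theorem}\label{thm_Embed}
If $G$ has a splitting, then $G$ embeds in a central product of countable periodic FC-groups.
\end{theorem}
\begin{proof}
We first realize each $c_i$ as the commutator map of a countable group. Let $F_i$ be the free group on symbols $e_q$, for $q\in\pi_i(G)\setminus\{1\}$, and put $e_1=1$. Choose a homomorphism $\varepsilon_i:F_i\to G$ with $\pi_i(\varepsilon_i(e_q))=q$ for all $q$. By Lemma \ref{lem_Pairings} and Fact \ref{fact_Miller}, there is a homomorphism $\lambda_i:F_i'\to G_i$ such that
\[
\lambda_i([u,v])=c_i\big(\varepsilon_i(u),\varepsilon_i(v)\big)\qquad(u,v\in F_i).
\]
The identity $\lambda_i(w^u)=\lambda_i(w)^{\varepsilon_i(u)}$ holds when $w$ is a commutator, and hence for all $w\in F_i'$. So $K_i=\ker\lambda_i$ is normal in $F_i$. Let
\[
E_i=F_i/K_i.
\]
This group is countable. For fixed $v$, the element $\lambda_i([u,v])$ takes only finitely many values, by Lemma \ref{lem_Phi}. So $E_i$ is an FC-group. By Lemma \ref{lem_Pairings}\eqref{item_Factors},
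\begin{equation}\label{eq_Central}
\pi_i(\varepsilon_i(v))=1\ \implies\ vK_i\in Z(E_i).
\end{equation}

Next let $F$ be the free group on symbols $f_g$, for $g\in G$. Define $\varepsilon:F\to G$ by $\varepsilon(f_g)=g$, and $\rho_i:F\to F_i$ by $\rho_i(f_g)=e_{\pi_i(g)}$. Then
\begin{equation}\label{eq_Compatible}
\pi_i\circ\varepsilon_i\circ\rho_i=\pi_i\circ\varepsilon.
\end{equation}
By \ref{item_S2}, each $w\in F$ satisfies $\rho_i(w)=1$ for almost all $i$. We claim that
\begin{equation}\label{eq_Recover}
\varepsilon(w)=\prod_i\lambda_i(\rho_i(w))\qquad\text{for all } w\in F'.
\end{equation}
Both sides are homomorphisms on $F'$, because the subgroups $G_i$ centralize one another. If $w=[u,v]$, then by \eqref{eq_Compatible} and Lemma \ref{lem_Pairings}\eqref{item_Factors} the right side is $\prod_ic_i(\varepsilon(u),\varepsilon(v))$. This equals $\varepsilon(w)$ by Lemma \ref{lem_Pairings}\eqref{item_Product}, and the claim follows.

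Let $D$ be the direct product of $F/F'$ and all the groups $E_i$. Since $F/F'$ is free abelian, $D$ is a direct product of countable FC-groups. Define
\[
\rho:F\to D,\qquad \rho(w)=\big(wF',\,(\rho_i(w)K_i)_{i\in I}\big),
\]
and let $R=\ker\varepsilon$. By \eqref{eq_Recover}, $\ker\rho\subseteq R$. By \eqref{eq_Central} and \eqref{eq_Compatible}, $\rho(R)$ is central in $D$. Hence
\[
G\cong F/R\cong\rho(F)/\rho(R)\le D/\rho(R)=:C,
\]
and $C$ is an FC-group that is a central product of countable subgroups.

Finally, let $Z_0$ be a maximal torsion-free subgroup of $Z(C)$. Both $Z(C)/Z_0$ and $C/Z(C)$ are periodic, so $C/Z_0$ is a central product of countable periodic FC-groups. The copy of $G$ in $C$ is periodic, so it meets $Z_0$ trivially and embeds in $C/Z_0$.
\end{proof}

Within each piece of the splitting, the next proof is the familiar argument for countable residually finite groups (compare \cite{Hall}).

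\begin{lemma}\label{lem_GetA}
If $G$ has a splitting, then $G$ satisfies \ref{item_A}.
\end{lemma}
\begin{proof}
Fix $i\in I$. Let $C_1,C_2,\dots$ list, with repetitions allowed, the normal cores of the subgroups $C_G(\varphi)$ for $\varphi\in\pi_i(G)$. Each $C_n$ has finite index, and contains $\ker\pi_i$ by Lemma \ref{lem_Pairings}\eqref{item_Factors}. So $K=\bigcap_nC_n$ contains $\ker\pi_i$, and $G/K$ is countable. Write $G$ as the union of normal subgroups $K=U_0\le U_1\le\cdots$ with each $U_n/K$ finite. Choose $G=K_0\ge K_1\ge\cdots$ such that, for $n\geq 1$, $K_n$ is a finite intersection of the $C_m$, $K_n\le C_n$, and $K_n\cap U_n=K$. Put
\[
L_{i,n}=K_nU_{n-1}\qquad(n\ge1).
\]
These are normal subgroups of finite index. By the modular law,
\[
L_{i,n}\cap K_{n-1}=K_n(U_{n-1}\cap K_{n-1})=K_n,
\]
and so $L_{i,1}\cap\dots\cap L_{i,n}=K_n\le C_n$.

Now let $i$ vary, and fix $g\in G$. If $\pi_i(g)=1$, then $g\in L_{i,n}$ for all $n$. For each of the finitely many other $i$, we have $g\in L_{i,n}$ for almost all $n$. By \ref{item_S2}, $C_G(g)$ contains the intersection of the subgroups $C_G(\pi_i(g))$ over those finitely many $i$, and each of these contains a finite intersection of the $L_{i,n}$.
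\end{proof}

\section{The characterization and its consequences}\label{sec_MainThms}

\subsection{Proof of Theorem \ref{thm_Main}}

Let $\theta$ be large for $G$. Each of the following statements implies the next, for the reason indicated:
\begin{itemize}
 \item $G\in\QSDF$;
 \item $G$ has a support system and satisfies \ref{item_B} (Lemma \ref{lem_HasSupports});
 \item every countable $M\prec(H_\theta,\in)$ with $G\in M$ captures all elements of $G$ (Lemma \ref{lem_Captures});
 \item club-many countable $M\prec(H_\theta,\in)$ do so (trivially);
 \item $G$ has a splitting (Theorem \ref{thm_Splitting});
 \item $G$ embeds in a central product of countable periodic FC-groups (Theorem \ref{thm_Embed}).
\end{itemize}
A central product is a quotient of the direct product of its factors. So the last statement implies the first, by Theorem \ref{thm_Hall}, and all six are equivalent.

These statements include \ref{item_B}, and they imply \ref{item_A} by Lemma \ref{lem_GetA}. Conversely, \ref{item_A} and \ref{item_B} imply the second statement, by Lemma \ref{lem_HasSupports}\eqref{item_ASupports}. The final sentence of Theorem \ref{thm_Main} follows from parts \eqref{item_ASupports} and \eqref{item_Odd} of Lemma \ref{lem_HasSupports}.

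\subsection{Proof of Theorem \ref{thm_Models}}

We have just shown that \eqref{item_InQSDF}, \eqref{item_AllM} and \eqref{item_ClubM} are equivalent, and \eqref{item_InQSDF} trivially implies \eqref{item_Forcing}. Suppose now that $G\in\QSDF$ holds in a $\sigma$-closed extension $W$ of $V$. We prove that \eqref{item_ClubM} holds in $V$.

First we observe that, in $V$,
\begin{equation}\label{eq_FewTraces}
\{\iota_g\restriction E : g\in G\}\ \text{ is countable for every countable } E\subseteq G.
\end{equation}
Indeed, in $W$ the set $E$ is contained in a countable elementary submodel that captures all elements of $G$, and every $\iota_g\restriction E$ is the restriction of a member of that submodel. So the set in \eqref{eq_FewTraces} is countable in $W$. It is then countable in $V$, because the forcing adds no countable sequences of ground model elements.

Next we show that every automorphism of $G$ that is countably inner in $W$ belongs to $V$. This is Silver's argument about branches through trees. Suppose a condition $q$ forces that $\dot\varphi$ is countably inner and not in $V$. Then below any extension of $q$ there are two conditions that decide some value of $\dot\varphi$ differently. Starting from $q_\emptyset=q$, choose conditions $q_t$ and elements $x_t\in G$, for $t\in2^{<\omega}$, such that $q_{t^\frown0}$ and $q_{t^\frown1}$ extend $q_t$ and decide the image of $x_t$ differently. Let $E=\{x_t : t\in2^{<\omega}\}$. For each $f\in2^\omega$, some lower bound of $\{q_{f\restriction n} : n<\omega\}$ forces $\dot\varphi\restriction E=\iota_{g_f}\restriction E$ for a particular $g_f\in G$. These restrictions are pairwise distinct, contrary to \eqref{eq_FewTraces}.

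Let $X=H_\theta^V$. In $V$, let $S$ be the set of countable $M\prec(X,\in)$ with $G\in M$ that fail to capture some element of $G$. If \eqref{item_ClubM} fails, then $S$ is stationary in $V$, and hence in $W$. Working in $W$, take a sufficiently large regular $\mu$ and a countable $M'\prec(H_\mu,\in)$ such that $G,X\in M'$ and $M:=M'\cap X\in S$. Note that $G\cap M'=G\cap M$.

Let $g\in G$. By \eqref{item_AllM} in $W$, some $\varphi\in M'$ witnesses that $M'$ captures $g$. By Lemma \ref{lem_Elementary}, $\varphi$ is countably inner in $W$, so $\varphi\in V$. Thus $\varphi\in M'\cap X=M$, and $M$ captures $g$ in $V$. As $g$ was arbitrary, this contradicts $M\in S$.

\subsection{Proof of Theorem \ref{thm_Residual}}

Let $\mathcal N$ be the set of normal subgroups $K$ of $G$ with $G/K\in\QSDF$, and assume that $\bigcap\mathcal N=1$. The set $\mathcal N$ is closed under finite intersections. Let $\theta$ be large for $G$, and let $M\prec(H_\theta,\in)$ be countable with $G,\mathcal N\in M$. By Theorem \ref{thm_Models}, it suffices to show that $M$ captures an arbitrary $g\in G$.

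Let $U$ be the intersection of $M$ with the normal closure of $g$. This is a finite subgroup of $G\cap M$, so $U\in M$, and $[x,g]\in U$ for all $x\in G\cap M$. By elementarity there is a $K\in\mathcal N\cap M$ with $K\cap U=1$. Use bars for images in $\bar G=G/K$. Then $\bar G\in M$, and $\bar G\cap M$ is the image of $G\cap M$.

By Theorem \ref{thm_Models} for $\bar G$, some $\psi\in M\cap\Aut(\bar G)$ witnesses that $M$ captures $\bar g$. We have $[\bar x,\psi]\in\bar U$ for all $x\in G\cap M$, and hence for all $x\in G$ by elementarity. Let $u(x)$ be the unique element of $U$ whose image is $[\bar x,\psi]$, and define $x^\varphi=x\,u(x)$. Then $\varphi\in M$, and $\varphi$ agrees with $\iota_g$ on $G\cap M$. So $\varphi$ is an automorphism, by Lemma \ref{lem_Elementary}. Since $\psi$ fixes $\bar g$, we have $u(g)=1$. Thus $M$ captures $g$.

The second assertion of the theorem follows by applying the first to $G/\bigcap\mathcal N$, for an arbitrary periodic FC-group $G$.

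\subsection{Proof of Theorem \ref{thm_Reflection}}\label{subsec_Reflection}

Part \eqref{item_Reflects} combines Theorem \ref{thm_Models} with the standard lifting of a supercompactness embedding (see \cite{Cummings}). Let $H$ be generic for $\Col(\omega_1,<\kappa)$. In $V[H]$, let $G$ be a group all of whose subgroups of size at most $\aleph_1$ are in $\QSDF$. Then $G$ is a periodic FC-group, since its countable subgroups are. We may assume that its underlying set is a cardinal $\lambda\ge\kappa$.

In $V$, take an elementary $j:V\to N$ with critical point $\kappa$ such that $j(\kappa)>\lambda$ and $N$ is closed under $\lambda$-sequences. Let $H'$ be generic over $V[H]$ for the $\sigma$-closed poset $\Col(\omega_1,[\kappa,j(\kappa)))$. In $V[H][H']$, the map $j$ extends to an elementary embedding $V[H]\to N[H][H']$. The set $j[\lambda]$ belongs to $N$. In $N[H][H']$ it is a subgroup of $j(G)$ of size $\aleph_1$, so by elementarity it is in $\QSDF$ there. A representation as a section of a direct product of finite groups remains one in any larger model. Since $G\cong j[\lambda]$ in $V[H][H']$, we conclude that $G\in\QSDF$ holds in a $\sigma$-closed extension of $V[H]$. By Theorem \ref{thm_Models} it holds in $V[H]$.

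For part \eqref{item_NoReflect} we use a ladder system, as in the usual constructions of almost free abelian groups (see \cite{EklofMekler}). Let $S\subseteq\kappa$ be the given stationary set. For $\delta\in S$, fix a cofinal $\eta_\delta\subseteq\delta$ of order type $\omega$. Write $\mathbf 1_Y\in\mathbb F_p^{\,\kappa}$ for the characteristic function of $Y\subseteq\kappa$. For $\gamma\le\kappa$, define subspaces
\[
A_\gamma=\operatorname{span}\{\mathbf 1_{\{\alpha\}} : \alpha<\gamma\},\qquad B_\gamma=A_\gamma+\operatorname{span}\{\mathbf 1_{\eta_\delta} : \delta\in S\cap\gamma\}.
\]
For $a\in A_\kappa$ and $b\in B_\kappa$, let $\langle a,b\rangle=\sum_\alpha a(\alpha)b(\alpha)$. Let $\Gamma_\gamma$ be the set $A_\gamma\times B_\gamma\times\mathbb F_p$ with the multiplication
\[
(a,b,t)(a',b',t')=\big(a+a',\ b+b',\ t+t'+\langle a,b'\rangle\big).
\]
The commutator of these two elements is $(0,0,\langle a,b'\rangle-\langle a',b\rangle)$. The pairing is nondegenerate, so $\Gamma_\kappa$ is an extraspecial $p$-group of size $\kappa$. Each of its subgroups of size $<\kappa$ lies in some $\Gamma_\gamma$ with $\gamma<\kappa$. So the next two lemmas complete the proof.

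\begin{lemma}\label{lem_LadderNot}
$\Gamma_\kappa\notin\QSDF$.
\end{lemma}
\begin{proof}
Otherwise Section \ref{subsec_Projections} applies to $\Gamma_\kappa$. Since $S$ is stationary, there is a model $N$ with $\kappa\in N$ and $N\cap\kappa=\delta\in S$. Let $g=(0,\mathbf 1_{\eta_\delta},0)$, and let
\[
Y=\{\alpha<\kappa : P_N\iota_g\text{ moves }(\mathbf 1_{\{\alpha\}},0,0)\}.
\]
Then $Y\in N$ and $Y\cap\delta=\eta_\delta$. So $\delta$ is the supremum of the first $\omega$ elements of $Y$. This gives $\delta\in N\cap\kappa=\delta$, which is absurd.
\end{proof}

\begin{lemma}
$\Gamma_\gamma\in\QSDF$ for every $\gamma<\kappa$.
\end{lemma}
\begin{proof}
We recall the standard fact that, for $\beta<\gamma<\kappa$, the sets $\eta_\delta$ with $\delta\in S\cap(\beta,\gamma]$ have pairwise disjoint cofinite subsets lying above $\beta$. The proof is by induction on $\gamma$, and the successor step is trivial. If $\gamma$ is a limit, non-reflection gives a club in $\gamma$ whose least element is $\beta$ and whose other elements are outside $S$. Apply the induction hypothesis between consecutive points of that club. If $\gamma\in S$, also remove from each of the chosen sets its finite intersection with $\eta_\gamma$.

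So fix pairwise disjoint cofinite sets $\eta_\delta'\subseteq\eta_\delta$, for $\delta\in S\cap\gamma$. The functions $\mathbf 1_{\{\alpha\}}$ ($\alpha<\gamma$) and $\mathbf 1_{\eta'_\delta}$ ($\delta\in S\cap\gamma$) form a basis of $B_\gamma$, and each ordinal lies in the support of at most two basis vectors. For a basis vector $e$, let
\[
L_e=\{(a,b,t)\in\Gamma_\gamma : \langle a,e\rangle=0\text{ and the coefficient of }e\text{ in }b\text{ is }0\}.
\]
This is a normal subgroup of finite index. Given $g=(a,b,t)$, let $J$ be the finite set of basis vectors that occur in $b$ or whose support meets the support of $a$. Then $g\in L_e$ for all $e\notin J$, and $\bigcap_{e\in J}L_e$ centralizes $g$. So \ref{item_A} holds. Since $p$ is odd, no commutator has order $2$, and Theorem \ref{thm_Main} applies.
\end{proof}

\section{Concluding remarks}\label{sec_Conclusion}

Neither \ref{item_A} nor \ref{item_B} can be omitted from Theorem \ref{thm_Main}.

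The following group, which is essentially the case $p=2$ of Example 2.3 of \cite{Brendle}, satisfies \ref{item_A} but not \ref{item_B}. Its elements are the pairs $(u,t)$, where $u$ is a finite subset of $\omega_1$ of even size and $t\in\mathbb F_2$. The multiplication is
\[
(u,t)(v,t')=\big(u\mathbin{\triangle}v,\ t+t'+|\{(\alpha,\beta)\in u\times v : \alpha>\beta\}|\big).
\]
These two elements commute exactly when $|u\cap v|$ is even. So the subgroups $L_\alpha=\{(u,t) : \alpha\notin u\}$ witness \ref{item_A}, while the elements $(\{0,\alpha\},0)$, for $0<\alpha<\omega_1$, are pairwise non-commuting.

In the other direction, take $\kappa=\omega_1$ in Section \ref{subsec_Reflection}, with $S$ the set of all countable limit ordinals. The group $\Gamma_{\omega_1}$ is not in $\QSDF$, by Lemma \ref{lem_LadderNot}. It is in $\mathcal Z$, because for countable $\gamma$ the action of $(a,b,t)$ on $\Gamma_\gamma$ depends only on $a\restriction\gamma$ and $b\restriction\gamma$, and there are countably many such restrictions.

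It also satisfies \ref{item_B}. Given distinct elements $g_\xi=(a_\xi,b_\xi,t_\xi)$ for $\xi<\omega_1$, let $u_\xi$ be the finite set of ordinals that index the spanning vectors used in $a_\xi$ and $b_\xi$. After thinning out, the $u_\xi$ form a $\Delta$-system with root $u$, and the sets $u_\xi\setminus u$ are nonempty, lie above $u$, and are arranged in increasing order. We may also assume that $a_\xi=a+a_\xi'$ with $a$ fixed and $a'_\xi$ supported in $u_\xi\setminus u$, and that $\langle a,b_\xi\rangle$ is constant. Put $\zeta=\omega+1$. For $n<\omega$ we have $\langle a'_\zeta,b_n\rangle=0$, so $[g_n,g_\zeta]=(0,0,\langle a'_n,b_\zeta\rangle)$. The ordinal $\gamma=\sup\bigcup_{n<\omega}u_n$ is not in $u_\zeta$, so the support of $b_\zeta$ meets $\gamma$ in a bounded set. Hence $g_n$ commutes with $g_\zeta$ for all large $n$.

The factors in Theorem \ref{thm_Main}\eqref{item_Central} are countable, whereas those in Kurdachenko's theorem on extraspecial groups are finite. We have not determined whether this difference is necessary.

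\begin{question}
Does every group in $\QSDF$ embed in a central product of finite groups?
\end{question}

\noindent The model of Theorem \ref{thm_Reflection}\eqref{item_Reflects} satisfies the Continuum Hypothesis, which suggests a second question.

\begin{question}
Does Martin's Maximum imply that a group belongs to $\QSDF$ whenever all of its subgroups of size at most $\aleph_1$ do?
\end{question}

\begin{thebibliography}{99}

\bibitem{Brendle}
J.~Brendle, \emph{Set-theoretic aspects of periodic FC-groups---extraspecial $p$-groups and Kurepa trees}, arXiv:math/9211201.

\bibitem{BrownLoday}
R.~Brown and J.-L.~Loday, \emph{Van Kampen theorems for diagrams of spaces}, Topology \textbf{26} (1987), 311--335.

\bibitem{Cox}
S.~Cox, \emph{Filtration games and potentially projective modules}, arXiv preprint, 2020.

\bibitem{Cummings}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

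\bibitem{EklofMekler}
P.~C.~Eklof and A.~H.~Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised ed., North-Holland, 2002.

\bibitem{Ellis}
G.~J.~Ellis, \emph{Non-abelian exterior products of groups and exact sequences in the homology of groups}, Glasgow Math. J. \textbf{29} (1987), 13--19.

\bibitem{Gorchakov}
Yu.~M.~Gorchakov, \emph{Groups with Finite Classes of Conjugate Elements} (Russian), Nauka, Moscow, 1978.

\bibitem{Hall}
P.~Hall, \emph{Periodic FC-groups}, J. London Math. Soc. \textbf{34} (1959), 289--304.

\bibitem{IshiuMoore}
T.~Ishiu and J.~T.~Moore, \emph{Minimality of non-$\sigma$-scattered orders}, Fund. Math. \textbf{205} (2009), 29--44.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium ed., Springer, 2003.

\bibitem{Jensen}
R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Kaplansky}
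I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

\bibitem{Miller}
C.~Miller, \emph{The second homology group of a group; relations among commutators}, Proc. Amer. Math. Soc. \textbf{3} (1952), 588--595.

\bibitem{TomExtra}
M.~J.~Tomkinson, \emph{Extraspecial sections of periodic FC-groups}, Compositio Math. \textbf{31} (1975), 285--302.

\bibitem{TomBook}
M.~J.~Tomkinson, \emph{FC-groups}, Research Notes in Mathematics, vol.~96, Pitman, 1984.

\end{thebibliography}

\end{document}
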